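\documentclass[twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\fr}[1]{\Bbbk\langle #1\rangle}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\pd}{\operatorname{pd}}

\begin{document}

\title[One-relator Lie superalgebras and Lie $p$-algebras]{The word problem for one-relator Lie superalgebras and Lie $p$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{Sh} it was shown that Lie algebras with one defining relation have solvable word problem and satisfy the Freiheitssatz. We prove both statements for Lie superalgebras over a field of characteristic different from 2 and for Lie $p$-algebras, with no condition on the leading word of the relator. We also solve the membership problem for Magnus subalgebras and the word problem for the corresponding enveloping algebras, and we extend these results to the color setting. Furthermore, we prove that the cohomological dimension of such a Lie superalgebra or Lie $p$-algebra is at most 2, unless the relator becomes a proper power over the algebraic closure of the field.
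\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The theory of one-relator groups rests on two theorems of W. Magnus \cite{Ma1,Ma2}. The word problem is solvable, and a set of generators which omits a letter of the cyclically reduced relator generates a free group (the \emph{Freiheitssatz}). In \cite{Sh} A. I. Shirshov proved the same theorems for Lie algebras. His argument uses that the leading word of a Lie polynomial is a Lyndon--Shirshov word. Such a word does not overlap with itself, so the relator alone is a Gr\"obner--Shirshov basis. For more on one-relator algebras we refer to \cite{BK} and to the survey \cite{Mi}.

Shirshov's composition lemma was extended to color Lie superalgebras and $p$-superalgebras by A. A. Mikhalev (see \cite{MZ}), but his argument for one relator does not extend with it. Indeed, the leading word of an element of a free Lie superalgebra can be a square, and that of an element of a free Lie $p$-algebra can be a $p$-th power. If $r=s^{q}+r_0$ with $q=2$ or $q=p$, then $[s,r_0]$ lies in the ideal generated by $r$, and its leading word need not contain that of $r$. Thus the word problem is known to be solvable when the leading word is a Lyndon--Shirshov word and, trivially, when all the words of the relator have the same length. As far as we know, the general case has remained open for both classes of algebras. The Freiheitssatz for Lie superalgebras of characteristic 0 follows from the associative Freiheitssatz of L. Makar-Limanov \cite{ML}, which however gives no algorithm and does not apply in characteristic $p$.

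We solve the word problem for all one-relator Lie superalgebras, in characteristic different from 2, and for all one-relator Lie $p$-algebras, over any computable field. We also prove the Freiheitssatz for them over any field (Theorem \ref{main}). We treat the enveloping algebras, which are cocommutative Hopf (super)algebras, as one would treat groups, and we follow the induction of Magnus in its form with HNN extensions (see \cite[Section IV.5]{LS}). HNN extensions of Lie algebras are due to A. I. Lichtman and M. Shirvani \cite{LiS} and to A. Wasserman \cite{Wa}. D. H. Kochloukova and C. Mart\'inez-P\'erez \cite{KM} used them to decompose $\mathbb{N}$-graded one-relator Lie algebras. Our relators are not graded, and the main difficulty is to make the induction terminate: the substitutions which are needed to obtain a stable letter can create new words in the relator.

The paper is organized as follows. After recalling the Poincar\'e--Birkhoff--Witt theorem and fixing the terminology on algorithms, we show how to eliminate a generator by means of an HNN extension. Then we introduce the substitutions and we prove that, if they are suitably chosen, the process stops. Finally we deduce the main theorem, a bound on the cohomological dimension and, by twisting with a bicharacter as in \cite{Sc}, the color version of the main theorem. Lie $p$-superalgebras, where odd squares and $p$-th powers are both present, are not covered (see Remark \ref{psuper}).

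\section{Preliminaries}

\subsection{Enveloping algebras}
Let $\kk$ be a field. We deal with two cases at the same time.
\begin{itemize}
\item[(S)] $\mathrm{char}\,\kk\neq2$ and \emph{Lie algebra} means Lie superalgebra. In characteristic 3 the axiom $[y,[y,y]]=0$ for odd $y$ is included.
\item[(R)] $\mathrm{char}\,\kk=p>0$ and \emph{Lie algebra} means Lie $p$-algebra (restricted Lie algebra), regarded as purely even.
\end{itemize}
Subalgebras and ideals are $\mathbb{Z}_2$-graded in case (S) and restricted in case (R). The word \emph{homogeneous} refers to the parity $|\cdot|$. We write $U(L)$ for the enveloping algebra of $L$ in case (S) and for its restricted enveloping algebra in case (R).

We use the Poincar\'e--Birkhoff--Witt (PBW) theorem in the following form, see \cite{BMPZ,J}. Let $\cc$ be a subalgebra of $L$ and let $(l_i)$ be an ordered family of homogeneous elements whose classes are a basis of $L/\cc$. Then $L$ and $U(\cc)$ embed in $U(L)$, and the ordered monomials in the $l_i$ are a basis of $U(L)$ both as a right and as a left $U(\cc)$-module. Here the exponents are at most 1 for odd $l_i$, and are smaller than $p$ in case (R). In particular
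\begin{equation}\label{pbw}
L\cap U(\cc)=\cc=L\cap U(L)\cc .
\end{equation}
Moreover, if $\mathfrak{a}$ and $\mathfrak{b}$ are subalgebras with $\mathfrak{a}\cap\mathfrak{b}=0$, then $U(L)\cong U(\mathfrak{a})\otimes N\otimes U(\mathfrak{b})$ as a bimodule, for some vector space $N$.

\subsection{Marked presentations}
An \emph{alphabet} is a finite or countable set $X$ of letters, each with a parity. The free Lie algebra $F(X)$ is the Lie subalgebra of the free associative algebra $\fr{X}$ generated by $X$, and $U(F(X))=\fr{X}$. It is spanned by the iterated commutators of letters, together with their $p^i$-th powers in case (R), so it is graded by the length of words. For a homogeneous element $s$ we denote by $\langle s\rangle$ the Lie subalgebra generated by $s$. If $t$ is a letter, a basis of $\langle t\rangle$ is given by $t$ in case (S) with $t$ even, by $t,t^2$ in case (S) with $t$ odd, and by $t,t^p,t^{p^2},\dots$ in case (R).

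A \emph{marked presentation} is a triple $(X,r,x)$, where $r\in F(X)$ is homogeneous and $x$ is a letter occurring in $r$. We associate to it
\[
L=F(X)/(r),\qquad A=\fr{X}/(r)=U(L),\qquad C=\fr{X\setminus\{x\}},
\]
and we call $\cc$ the image of $F(X\setminus\{x\})$ in $L$. A \emph{transversal} is a set $\Ee\subseteq\fr{X}$, containing $1$, whose classes are a basis of $A$ as a right $C$-module. If there is a transversal, the map $C\to A$ is injective. Conversely, if this map is injective, then $C=U(\cc)$ and the PBW theorem provides a transversal.

A letter $v$ is \emph{balanced} in $r$ if no power of $v$ is among the words of $r$, i.e. if $r$ vanishes when all the other letters are set equal to zero. This plays the role of a zero exponent sum.

\subsection{Algorithms}
A field is \emph{computable} if it is countable, its operations are computable and its equality is decidable. Whenever we speak of algorithms, it is understood that $\kk$ is computable and that alphabets are decidable sets with computable parity. To \emph{compute the relations} in a quotient space $V$ means to find, for any given finite family of representatives, a basis of the space of linear relations among their classes in $V$.

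\begin{lem}\label{eff}
Let $(X,r,x)$ be a marked presentation such that $C\to A$ is injective.
\begin{enumerate}
\item From an enumeration of a transversal $\Ee$ one obtains an algorithm which finds, for $a\in\fr{X}$, the coefficients $c_e\in C$ such that $a=\sum_e ec_e$ in $A$. In particular, one can compute the relations in $L/\cc$.
\item From an algorithm computing the relations in $L/\cc$ one obtains an enumeration of a transversal.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We run through all the finite sums $\sum ec_e+\sum a_irb_i$ until we meet one which is equal to $a$ in $\fr{X}$. By \eqref{pbw}, an element of $L$ lies in $\cc$ if and only if its coefficients $c_e$ vanish for all $e\neq1$. Hence the relations in $L/\cc$ are found by linear algebra.

(2) We enumerate a homogeneous spanning set of $F(X)$ and we keep an element only if it is independent in $L/\cc$ of those already kept. This enumerates a basis of $L/\cc$, and the corresponding PBW monomials form a transversal.
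\end{proof}

\section{Elimination of a balanced letter}

We first need a normal form for HNN extensions. It is an associative version of those in \cite{LiS,Wa}, and we prove it in the generality that we use.

\begin{lem}\label{hnn}
Let $B$ be an algebra, $C'\subseteq B$ a subalgebra and $\Ee\ni1$ a basis of $B$ as a right $C'$-module. Let $\sigma$ be an automorphism of $C'$ and $D:C'\to B$ a linear map such that $D(cc')=D(c)\sigma(c')+cD(c')$. Let $A$ be generated by $B$ and $t$ with relations
\[
ct=t\sigma(c)+D(c)\qquad(c\in C').
\]
Then $A$ is a free right $B$-module with basis the words $e_1te_2t\cdots e_nt$, where $n\geq0$ and $e_i\in\Ee$.
\end{lem}

\begin{proof}
By the relations and induction on $n$, the right $B$-span of these words is stable under left multiplication by $B$ and by $t$, so it is equal to $A$.

To prove independence, let $M$ be the free right $B$-module on these words, taken as formal symbols, so that $M=B\oplus\bigoplus_{e\in\Ee}etM$. Let $M_n$ be the span of the words with at most $n$ letters $t$. We define a left action of $B$ on $M_n$ by induction, starting from the multiplication of $M_0=B$. Given the action on $M_{n-1}$, define $\psi:B\otimes M_{n-1}\to M_n$ by
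\[
\psi(ec\otimes m)=et\,(\sigma(c)m)+eD(c)\,m\qquad(e\in\Ee,\ c\in C').
\]
The identity satisfied by $D$ gives
\begin{equation}\label{psi}
\psi(bc\otimes m)=\psi(b\otimes\sigma(c)m)+bD(c)m\qquad(b\in B,\ c\in C').
\end{equation}
We put $b\cdot(etm)=\psi(be\otimes m)$, which extends the action on $M_{n-1}$. For $b'\in B$ we obtain from \eqref{psi} that
\[
b'\cdot\psi(ec\otimes m)=\psi(b'e\otimes\sigma(c)m)+b'eD(c)m=\psi(b'ec\otimes m).
\]
Thus $b'\cdot\psi(b\otimes m)=\psi(b'b\otimes m)$ for all $b\in B$, and $M_n$ is a left $B$-module. Now let $t$ act by $m\mapsto\psi(1\otimes m)$. The defining relations of $A$ hold by \eqref{psi}, so $M$ is an $A$-module. The element $e_1t\cdots e_ntb$ of $A$ sends $1\in M$ to the symbol with the same name, and the independence follows.
\end{proof}

Now let $X=Z\sqcup\{t\}$ and put $\sigma(a)=(-1)^{|a||t|}a$. For $z\in Z$ define
\[
z_0=z,\qquad z_{j+1}=[z_j,t]=z_jt-t\sigma(z_j),
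\]
and let $\widehat{Z}=\{z_j\mid z\in Z,\ j\geq0\}$. Apply Lemma \ref{hnn} to $B=C'=\fr{\widehat Z}$, with the $z_j$ regarded as free letters and $D(z_j)=z_{j+1}$. The relations merely define the $z_j$, so the resulting algebra is $\fr{X}$. We obtain Lazard's elimination:
\begin{equation}\label{lazard}
\fr{X}=\bigoplus_{n\geq0}t^n\,\fr{\widehat{Z}},\qquad F(X)=F(\widehat{Z})\oplus\langle t\rangle .
\end{equation}
For the second equality, note that $\langle t\rangle$ normalizes $F(\widehat Z)$. Hence their sum is a Lie subalgebra containing $X$, where in case (R) one uses Jacobson's formula for the $p$-th power of a sum.

Let $(X,r,x)$ be a marked presentation in which $t$ is balanced. By \eqref{lazard}, $r$ is equal to an element $r'$ of $F(\widehat Z)$. We choose a letter $w\in Z$ as follows.
\begin{itemize}
\item If $t\neq x$ we take $w=x$. Some $x_j$ occurs in $r'$.
\item If $t=x$ we take any $w$ such that some $w_j$ with $j>0$ occurs in $r'$. There is one, since $r\notin\fr{Z}$.
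\end{itemize}
Let $m$ be the largest index such that $w_m$ occurs in $r'$, and put
\[
X'=\widehat{Z}\setminus\{w_j\mid j>m\},\qquad x'=w_m .
\]
We say that $(X',r',x')$ is obtained by \emph{eliminating} $t$.

\begin{prop}\label{elim}
If $(X',r',x')$ has a transversal, then so does $(X,r,x)$, and an enumeration of the former gives one of the latter. Moreover, in this case $\pd_A\kk\leq\max\{2,\pd_B\kk\}$, where $B=\fr{X'}/(r')$.
\end{prop}

\begin{proof}
Let $\Ee$ be a transversal for $(X',r',x')$, so that $C'=\fr{X'\setminus\{x'\}}$ is a subalgebra of $B$. Define $D:C'\to B$ by $D(z_j)=z_{j+1}$. The algebra $A$ is generated by $X'$ and $t$, with relations $r'=0$ and $z_jt=t\sigma(z_j)+z_{j+1}$ for $z_j\in X'\setminus\{x'\}$. So it is the algebra of Lemma \ref{hnn}, and it has the following basis over $\kk$:
\begin{equation}\label{basis}
e_1t\cdots e_Nt\,e'\,g\qquad(N\geq0,\ e_i,e'\in\Ee,\ g\text{ a word in }X'\setminus\{x'\}).
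\end{equation}

Suppose that $t=x$. Then $C=\fr{Z}$, and the letters $z=z_0$ belong to $X'\setminus\{x'\}$ because $m>0$. Hence the elements \eqref{basis} in which $g$ does not end with a letter $z_0$ form a transversal.

Suppose that $t\neq x$. By \eqref{lazard}, applied to $X\setminus\{x\}$, the algebra $C$ has the basis $t^kh$, where $k\geq0$ and $h$ is a word in the letters $z_j$ with $z\neq x$. Every word $g$ in \eqref{basis} is uniquely of the form $fh$, where $f$ is empty or ends with some $x_j$. We claim that the elements
\begin{equation}\label{trans}
e_1t\cdots e_nt\,e\,f\qquad\text{with }n=0\text{ or }e\neq1
\end{equation}
form a transversal. Filter $A$ by the number of letters $t$. Since $f\in C'$, we have $ft^k=\pm t^kf$ modulo lower terms. Thus the product of \eqref{trans} and $t^kh$ is equal, up to sign and lower terms, to
\[
e_1t\cdots e_nt\,e\,t^k\,fh .
\]
Each element \eqref{basis} arises in this way exactly once. Indeed, $e$ must be the last entry different from $1$ in the sequence $(e_1,\dots,e_N,e')$, or the first entry if they are all equal to $1$, and this determines $n$ and $k$. So these products are a basis of $A$, and the claim is proved.

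Finally, consider the sequence of left $A$-modules
\[
0\longrightarrow A\otimes_{C'}\kk\longrightarrow A\otimes_B\kk\longrightarrow\kk\longrightarrow0,
\]
where the first map is $a\otimes1\mapsto at\otimes1$. This map is well defined, because $D(c)$ has no constant term. It sends the basis $e_1t\cdots e_nte$ of the first module bijectively to the nonempty words in the basis $e_1t\cdots e_nt$ of the second one, so the sequence is exact. Now $A$ is free as a right module over $B$ and over $C'$, and $\pd_{C'}\kk\leq1$ since $C'$ is a free algebra. The inequality follows.
\end{proof}

\section{Substitutions}

In this section and in the next one $\kk$ is algebraically closed. We show how to produce a balanced letter from two unbalanced ones.

\begin{lem}\label{pair}
Let $v$ and $u$ be distinct letters, neither of which is balanced in $r$. Then there are a new letter $t$ and an even algebra map $\varphi:\fr{X}\to\kk[t]$ such that $\varphi(v),\varphi(u)\in\langle t\rangle$, the other letters are sent to $0$, and
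\[
\varphi(v)\neq0,\qquad\varphi(r)=0 .
\]
\end{lem}

\begin{proof}
Consider case (R). The words of $r$ which are powers of $v$ and of $u$ add up to nonzero $p$-polynomials $g_v(v)$ and $g_u(u)$. Commutators and their powers vanish in $\kk[t]$, so
\[
\varphi(r)=g_v(\varphi(v))+g_u(\varphi(u)).
\]
Under composition the $p$-polynomials form a skew polynomial ring over the Frobenius automorphism of $\kk$, which is a right principal ideal domain. Hence $g_v\circ f_v+g_u\circ f_u=0$ for some nonzero $p$-polynomials $f_v$ and $f_u$. We take $\varphi(v)=f_v(t)$ and $\varphi(u)=f_u(t)$.

Consider case (S). Since $r$ is homogeneous, it contains exactly one power of $v$ and one of $u$, say $av^i$ and $bu^j$ with $a,b\neq0$ and $i,j\in\{1,2\}$. The exponent 2 appears only for an odd letter in an even relator.

If $i=j$, then $v$ and $u$ have the same parity. We give this parity to $t$ and we put $\varphi(v)=t$, $\varphi(u)=\lambda t$. Since $\varphi(r)$ lies in $\langle t\rangle$ and has the parity of $r$, it is a multiple of $t^i$. Its coefficient is a polynomial in $\lambda$ of degree $i$, and we take for $\lambda$ a root.

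If $i\neq j$, then $r$ is even, one of the two letters is odd and the other one is even. We take $t$ odd and we send the odd letter to $t$ and the even letter to $\lambda t^2$. Then $\varphi(r)$ is either $(a+\lambda b)t^2$ or $(b+\lambda a)t^2$, and it vanishes for a nonzero value of $\lambda$.
\end{proof}

Let $(X,r,x)$ be a marked presentation and let $v$, $u$, $\varphi$ be as in Lemma \ref{pair}, with $v\neq x$. Put $X^*=(X\setminus\{v\})\sqcup\{t\}$ and define $\theta:\fr{X}\to\fr{X^*}$ by
\[
\theta(v)=\varphi(v),\qquad\theta(z)=z+\varphi(z)\quad\text{for }z\neq v .
\]
This map is injective. Indeed, up to an automorphism of $\fr{X^*}$ it replaces $v$ by a nonconstant polynomial in $t$, and this sends distinct words to elements with distinct leading words. Furthermore $\theta$ maps $F(X)$ into $F(X^*)$.

Put $r^*=\theta(r)$. Setting all the letters other than $t$ equal to zero turns $r^*$ into $\varphi(r)=0$, so $t$ is balanced in $r^*$. Moreover $x$ occurs in $r^*$. Otherwise, replacing $x$ by $-\varphi(x)$ in $r^*$, we would get $\theta(r)=\theta(r|_{x=0})$, against the injectivity of $\theta$. We say that the marked presentation $(X^*,r^*,x)$ is obtained by a \emph{substitution} for $v$, and we denote the objects associated to it by $L^*$, $A^*$, $C^*$ and $\cc^*$.

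\begin{prop}\label{subst}
If $(X^*,r^*,x)$ has a transversal, then so does $(X,r,x)$, and an enumeration of the former gives one of the latter. Moreover, in this case $\pd_A\kk\leq\pd_{A^*}\kk$.
\end{prop}

\begin{proof}
The map $\theta$ embeds $C$ in $C^*$, and $C^*$ embeds in $A^*$. The composite factors through $A$, so $C\to A$ is injective and there is a transversal.

The algebra $\fr{X^*}$ is the free product of $C^*$ and $\kk[x+\varphi(x)]$. Therefore $A^*$ is the amalgamated product $A*_CC^*$. By the PBW theorem, both $A$ and $C^*$ are free right $C$-modules with a basis containing $1$. By a theorem of P. M. Cohn \cite{Co}, under this condition the two factors embed in the amalgamated product and their intersection is $C$. Hence $L$ embeds in $L^*$ and, by \eqref{pbw}, we have $L\cap\cc^*\subseteq L\cap C=\cc$. This means that $L/\cc\to L^*/\cc^*$ is injective.

By Lemma \ref{eff} (1), an enumeration of a transversal for $(X^*,r^*,x)$ allows us to compute the relations in $L^*/\cc^*$, and hence in $L/\cc$. Then Lemma \ref{eff} (2) gives an enumeration of a transversal for $(X,r,x)$. Finally, $A^*$ is a free left $A$-module by the PBW theorem, so a projective resolution of $\kk$ over $A^*$ is also one over $A$.
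\end{proof}

The next lemma is only needed for the cohomological dimension. We call $r$ a \emph{proper power} if $r=g(s)$ with $s\in F(X)$, where $s$ is odd and $g(s)=\lambda s^2$ in case (S), while $g$ is a $p$-polynomial of degree at least $p$ in case (R).

\begin{lem}\label{root}
If $r^*$ is a proper power, then so is $r$.
\end{lem}

\begin{proof}
Let $r^*=g(s)$ and $T=\fr{X^*}$. Since $x$ occurs in $r^*$, the element $s$ has positive degree in the letters other than $t$. The same is then true for every nonconstant polynomial in $s$, and so $\langle s\rangle\cap\langle t\rangle=0$.

The augmentation ideal $T^+$ is a free left $T$-module with basis $t$ and the $\theta(z)$ with $z\neq v$. Hence, if $I$ is the left ideal generated by $\theta(F(X))$, we have
\[
T^+/I\cong T\otimes_{\kk[t]}\big(t\,\kk[t]/\varphi(v)\kk[t]\big).
\]
By the PBW theorem $T\cong\kk[s]\otimes N\otimes\kk[t]$ as a bimodule, so $T^+/I$ is a free $\kk[s]$-module. Now $g(s)=h(s)s$ for a nonzero polynomial $h$, and $g(s)=\theta(r)\in I$. It follows that $s\in I$, and then $s\in\theta(F(X))$ by \eqref{pbw}. Since $\theta$ is injective, $r$ is a proper power.
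\end{proof}

\section{Termination}

Let $(X,r,x)$ be a marked presentation and write $r=r_1+\dots+r_n$, where $r_i\in F(X)$ consists of the words of length $i$ and $r_n\neq0$. Let $a_i$ be the number of letters occurring in $r_i$. Put $\varepsilon=1$ if $x$ is the only letter occurring in $r_n$, and $\varepsilon=0$ otherwise. We define the \emph{complexity}
\[
\mu(X,r,x)=(n,\ a_n,\ \varepsilon,\ a_{n-1},\dots,a_1).
\]
The lexicographic order on these tuples is a well-order, because the first entry determines the length.

A \emph{reduction at} $v$ is one of the following operations:
\begin{itemize}
\item the elimination of a balanced letter $v$, in which case we put $t=v$ and $\theta=\mathrm{Id}$;
\item a substitution for a letter $v\neq x$, followed by the elimination of $t$.
\end{itemize}
In both cases we call the result $(X',r',x')$, and $Z=X\setminus\{v\}$.

Give degree $0$ to $t$ and degree $1$ to the letters of $Z$. On $\fr{\widehat Z}$ this is the grading by length, so $r'_i$ is the component of degree $i$ of $\theta(r)$. Identifying $z$ with $z_0$, we have that
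\begin{equation}\label{deg}
\theta(r_i)\text{ has degree at most }i,\text{ and its component of degree }i\text{ is }r_i|_{v=0}.
\end{equation}
The components of lower degree are not under control, and this is the reason for the entry $\varepsilon$.

\begin{prop}\label{term}
If some letter other than $x$ occurs in $r$, then there is a reduction such that $\mu(X',r',x')<\mu(X,r,x)$. It can be found by an algorithm.
\end{prop}

\begin{proof}
First we make two observations.

(a) Any reduction at a letter $v$ occurring in $r_n$ lowers the complexity. Indeed, by \eqref{deg} we have $r'_i=0$ for $i>n$ and $r'_n=r_n|_{v=0}$, so the pair $(n,a_n)$ decreases.

(b) Let $v$ be balanced and let $j$ be the largest index such that $v$ occurs in $r_j$. Then the elimination of $v$ gives
\begin{equation}\label{good}
r'_i=r_i\ \text{ for }i>j,\qquad r'_j=r_j|_{v=0}.
\end{equation}
When \eqref{good} holds, the numbers $a_i$ with $i>j$ are unchanged and $a_j$ decreases.

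If a balanced letter occurs in $r_n$, we eliminate it and we conclude by (a). So we assume that no letter of $r_n$ is balanced. Suppose that $r_n$ contains a letter $v\neq x$ and that $r$ has a second unbalanced letter $u$. Then we make a substitution for $v$ by Lemma \ref{pair}, and we conclude again by (a). This applies in particular when $r_n$ contains at least two letters.

In the remaining cases $r_n$ is a multiple of $y^n$ for one letter $y$, and either $y=x$ or $y$ is the only unbalanced letter. Let $j<n$ be the largest index such that $r_j$ contains a letter $v\neq y$, and fix such a letter $v$.

\emph{Case 1: $y\neq x$.} Here $\varepsilon=0$ and $v$ is balanced. We eliminate $v$, so that \eqref{good} holds and $y_0$ is the only letter of $r'_n$. If $v\neq x$, the new marked letter is $x_m$. If $v=x$, it is some $w_m$ with $m>0$. In both cases it is different from $y_0$. Thus $\varepsilon$ is still $0$ and the complexity decreases.

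\emph{Case 2: $y=x$ and $v$ is balanced.} Here $\varepsilon=1$, so $\varepsilon$ cannot increase. We eliminate $v$, and the complexity decreases by \eqref{good}.

\emph{Case 3: $y=x$ and $v$ is not balanced.} Again $\varepsilon=1$. The letter $x$ is not balanced, so we can make a substitution for $v$, using Lemma \ref{pair} with $u=x$, and then eliminate $t$. By \eqref{deg} the pair $(n,a_n)$ is unchanged and $x_0$ is the only letter of $r'_n$. The new marked letter is $x_m$. If $m>0$, then $\varepsilon$ becomes $0$ and we are done.

Suppose that $m=0$. We show that \eqref{good} holds, which will conclude the argument. Let $Z_0=\widehat Z\setminus\{x_i\mid i>0\}$, so that $r'\in\fr{Z_0}$, and consider the graded algebra $Q=\fr{X^*}/([x,t])$. Lemma \ref{hnn}, applied to $B=C'=\fr{Z_0}$ with $D(x_0)=0$ and $D(z_i)=z_{i+1}$ for $z\neq x$, shows that $\fr{Z_0}$ embeds in $Q$. Hence the components of $r'$ can be computed in $Q$. For $i>j$ the element $r_i=r_i(x)$ lies in $\langle x\rangle$, so it is a multiple of $x$, of the square of an odd $x$, or of some $x^{p^k}$. Since $x$ supercommutes with $\varphi(x)$ in $Q$, we have there
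\[
\theta(r_i)=r_i(x+\varphi(x))=r_i(x)+r_i(\varphi(x))\qquad(i>j),
\]
and the last summand has degree $0$. Together with \eqref{deg} for $i\leq j$, this gives \eqref{good}.

All the case distinctions can be read off from $r$. The map $\varphi$ can be found by a search, and $r'$ is computed by moving the letters $t$ to the left. Hence the reduction is algorithmic.
\end{proof}

\section{Word problem and Freiheitssatz}

Now $\kk$ is again an arbitrary field, subject to the condition on the characteristic in (S) or in (R). We can prove our main result.

\begin{thm}\label{main}
Let $F(X)$ be a free Lie superalgebra over a field $\kk$ of characteristic different from $2$, or a free Lie $p$-algebra over a field $\kk$ of characteristic $p$, with $X$ finite. Let $r\in F(X)$ be homogeneous, and put $L=F(X)/(r)$ and $A=\fr{X}/(r)$. Let $Y\subseteq X$ be such that $r\notin F(Y)$.
\begin{enumerate}
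\item The maps $F(Y)\to L$ and $\fr{Y}\to A$ are injective.
\item If $\kk$ is computable, there is an algorithm, uniform in $X$, $r$ and $Y$, which computes the relations in $L$, in $A$, in $L/F(Y)$ and in $A/\fr{Y}$.
\end{enumerate}
In particular, the word problem is solvable in $L$ and in $A$, and so is the membership problem for the Magnus subalgebras $F(Y)$ and $\fr{Y}$.
\end{thm}

\begin{proof}
Suppose first that $\kk$ is algebraically closed. We show by induction on the complexity that every marked presentation $(X,r,x)$, with $X$ finite or countable, has a transversal, and that in the computable case an enumeration of one can be found.

If $x$ is the only letter of $r$, then $r$ is a polynomial in $x$ of some degree $d\geq1$, and $A$ is the free product of $\kk[x]/(r)$ and $C$. The words which do not contain $x^d$, and are empty or end with $x$, form a transversal. Otherwise Proposition \ref{term} gives a reduction of smaller complexity, and Propositions \ref{elim} and \ref{subst} carry a transversal, together with its enumeration, back to $(X,r,x)$. In the computable case this is an algorithm: one performs reductions until a single letter is left in the relator, which happens after finitely many steps, and then one goes back along them.

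Given $Y$, choose a letter $x\notin Y$ occurring in $r$. Then $\fr{Y}\subseteq C$ embeds in $A$, which proves (1). By Lemma \ref{eff} we can write any element of $A$ as $\sum ec_e$ with $c_e\in C$. This element is zero if and only if all the $c_e$ are zero. It lies in $\fr{Y}$ if and only if $c_1\in\fr{Y}$ and $c_e=0$ for $e\neq1$. These are linear conditions, so we can compute the relations in $A$ and in $A/\fr{Y}$. By the PBW theorem $L$ embeds in $A$ and $L/F(Y)$ embeds in $A/\fr{Y}$, so (2) follows.

Now let $\kk$ be arbitrary. The spaces $F(X)$, $\fr{Y}$ and the ideal $(r)$ of $\fr{X}$ are compatible with the extension of scalars to $\overline{\kk}$, so (1) descends to $\kk$. By \cite{Ra}, a computable field has a computable embedding in a computable algebraic closure. For elements defined over $\kk$, the space of relations over $\overline\kk$ is defined over $\kk$. Hence its reduced echelon basis has entries in $\kk$, and these can be recognized by a search. This proves (2).
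\end{proof}

\begin{oss}\label{psuper}
The proof does not apply to Lie $p$-superalgebras, because Lemma \ref{pair} fails for them. For instance, if $v$ and $u$ are odd and $r=v^2+u^{2p}$, then every map $\varphi$ with $\varphi(v),\varphi(u)\in\langle t\rangle$ and $\varphi(r)=0$ vanishes on both letters. We do not know whether Theorem \ref{main} holds for all one-relator Lie $p$-superalgebras.
\end{oss}

\subsection{Some consequences}
The \emph{cohomological dimension} of $L$ is $\pd_{U(L)}\kk$, so in case (R) it refers to restricted cohomology. One-relator Lie algebras, in the ordinary sense, have cohomological dimension at most 2 (see \cite{BK}). For graded Lie superalgebras the question is related to the inert elements of S. Halperin and J.-M. Lemaire \cite{HL}. In our setting we obtain the following analogue of Lyndon's theorem on one-relator groups.

\begin{thm}
Let $L=F(X)/(r)$ be as in Theorem \ref{main}. If $r$ is not a proper power over $\overline{\kk}$, then the cohomological dimension of $L$ is at most $2$.
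\end{thm}

\begin{proof}
A projective resolution of $\overline\kk$ over $A\otimes\overline\kk$ is a projective resolution over $A$ of a direct sum of copies of $\kk$. So we may assume that $\kk$ is algebraically closed. We mark a letter of $r$ and we argue by induction on the complexity.

If only one letter occurs in $r$, then $r$ is a multiple of this letter, since it is not a proper power. Hence $A$ is a free algebra and $\pd_A\kk\leq1$. Otherwise take the reduction given by Proposition \ref{term}. The relator $r'$ is not a proper power in $F(X')$. Indeed, a substitution does not create proper powers by Lemma \ref{root}, and an elimination only regards the relator as an element of a subalgebra. By induction $\pd_B\kk\leq2$ for $B=\fr{X'}/(r')$. Since all marked presentations have transversals, Propositions \ref{elim} and \ref{subst} give $\pd_A\kk\leq2$.
\end{proof}

We conclude with the color case. Let $G$ be a finitely generated abelian group and let $\chi:G\times G\to\kk\setminus\{0\}$ be a bicharacter such that $\chi(g,h)\chi(h,g)=1$. Give each letter of $X$ a degree in $G$. The free color Lie superalgebra $F_\chi(X)$ is the span in $\fr{X}$ of the iterated commutators of letters, where
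\[
[a,b]_\chi=ab-\chi(\deg a,\deg b)\,ba .
\]
If $\mathrm{char}\,\kk=p$ and $\chi(g,g)=1$ for all $g$, the free color Lie $p$-algebra is obtained by adding the $p^i$-th powers of these commutators. In both cases the quotient by a $G$-homogeneous relator $r$ is the image of the free algebra in $\fr{X}/(r)$, by the color PBW theorem (see \cite{BMPZ}). For algorithmic purposes, $G$ is given as a direct product of cyclic groups $\langle g_i\rangle$, together with the values $\chi(g_i,g_j)$.

\begin{cor}
Theorem \ref{main} holds for color Lie superalgebras over a field of characteristic different from $2$, and for color Lie $p$-algebras, defined by one $G$-homogeneous relator.
\end{cor}

\begin{proof}
We use the twist of M. Scheunert \cite{Sc}, which is described as a braided monoidal functor to super vector spaces in \cite[Section 1.5]{AAB} and \cite[Section 5.1]{Sci}. Call $g\in G$ even if $\chi(g,g)=1$ and odd otherwise. Let $\eta(g,h)$ be $-1$ if $g$ and $h$ are both odd, and $1$ otherwise. Define a bicharacter $\gamma$ by $\gamma(g_i,g_j)=\chi(g_i,g_j)\eta(g_i,g_j)$ for $i<j$ and $\gamma(g_i,g_j)=1$ for $i\geq j$. Then
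\[
\chi(g,h)=\eta(g,h)\,\gamma(g,h)\,\gamma(h,g)^{-1}\qquad(g,h\in G).
\]
Give $\fr{X}$ the new product $a\circ b=\gamma(\deg a,\deg b)^{-1}ab$. The resulting algebra is again free on $X$, because every word is only multiplied by a computable nonzero scalar. For $G$-homogeneous $a$ and $b$ we have
\[
[a,b]_\chi=\gamma(\deg a,\deg b)\big(a\circ b-\eta(\deg a,\deg b)\,b\circ a\big),
\]
and the $p$-th powers of $a$ for the two products are proportional. Hence the free color algebra is, as a subspace, the free Lie superalgebra or the free Lie $p$-algebra of the twisted product. Also the subspaces $\fr{Y}$, and the ideal generated by the $G$-homogeneous element $r$, are the same for the two products. We can now forget the $G$-grading, which the substitutions need not respect, and apply Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAB}
N. Andruskiewitsch, I. Angiono, D. Bagio,
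\emph{Examples of pointed color Hopf algebras}.
J. Algebra Appl. 13 (2014), no. 2, 1350098.

\bibitem{BMPZ}
Yu. A. Bahturin, A. A. Mikhalev, V. M. Petrogradsky, M. V. Zaicev,
\emph{Infinite dimensional Lie superalgebras}.
Walter de Gruyter, Berlin, 1992.

\bibitem{BK}
L. A. Bokut', G. P. Kukin,
\emph{Algorithmic and combinatorial algebra}.
Kluwer Academic Publishers, Dordrecht, 1994.

\bibitem{Co}
P. M. Cohn,
\emph{On the free product of associative rings}.
Math. Z. 71 (1959), 380--398.

\bibitem{HL}
S. Halperin, J.-M. Lemaire,
\emph{Suites inertes dans les alg\`ebres de Lie gradu\'ees}.
Math. Scand. 61 (1987), 39--67.

\bibitem{J}
N. Jacobson,
\emph{Lie algebras}.
Interscience, New York, 1962.

\bibitem{KM}
D. H. Kochloukova, C. Mart\'inez-P\'erez,
\emph{Bass-Serre theory for Lie algebras: a homological approach}.
arXiv:2101.01411.

\bibitem{LiS}
A. I. Lichtman, M. Shirvani,
\emph{HNN-extensions of Lie algebras}.
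Proc. Amer. Math. Soc. 125 (1997), 3501--3508.

\bibitem{LS}
R. C. Lyndon, P. E. Schupp,
\emph{Combinatorial group theory}.
Springer-Verlag, Berlin, 1977.

\bibitem{Ma1}
W. Magnus,
\emph{\"Uber diskontinuierliche Gruppen mit einer definierenden Relation (Der Freiheitssatz)}.
J. Reine Angew. Math. 163 (1930), 141--165.

\bibitem{Ma2}
W. Magnus,
\emph{Das Identit\"atsproblem f\"ur Gruppen mit einer definierenden Relation}.
Math. Ann. 106 (1932), 295--307.

\bibitem{ML}
L. Makar-Limanov,
\emph{Algebraically closed skew fields}.
J. Algebra 93 (1985), 117--135.

\bibitem{MZ}
A. A. Mikhalev, A. A. Zolotykh,
\emph{Combinatorial aspects of Lie superalgebras}.
CRC Press, Boca Raton, 1995.

\bibitem{Mi}
A. V. Mikhalev,
\emph{Algebras with single defining relation}.
Fundam. Prikl. Mat. 24 (2023), no. 3, 139--152.

\bibitem{Ra}
M. O. Rabin,
\emph{Computable algebra, general theory and theory of computable fields}.
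Trans. Amer. Math. Soc. 95 (1960), 341--360.

\bibitem{Sc}
M. Scheunert,
\emph{Generalized Lie algebras}.
J. Math. Phys. 20 (1979), 712--720.

\bibitem{Sci}
A. Sciandra,
\emph{Semi-abelian condition for color Hopf algebras}.
arXiv preprint, 2023.

\bibitem{Sh}
A. I. Shirshov,
\emph{Some algorithmic problems for Lie algebras}.
Sibirsk. Mat. Zh. 3 (1962), no. 2, 292--296.

\bibitem{Wa}
A. Wasserman,
\emph{A derivation HNN construction for Lie algebras}.
Israel J. Math. 106 (1998), 79--92.

\end{thebibliography}
\end{document}
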